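\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dist}{{\rm D}}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{First-order differences and Triebel-Lizorkin spaces\\ on uniform domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prats proved that the norm of the Triebel-Lizorkin space $F^s_{p,q}(\Omega)$ on a uniform domain can be computed from the first-order differences of the derivatives of order $\lfloor s\rfloor$, whenever $s>0$ is not an integer, $1\leq p<\infty$, $1\leq q\leq\infty$ and $\{s\}>d/p-d/q$. We give a short, self-contained proof. The extension operator is a telescoping series over dyadic scales, and a single lemma estimates both this series and the Littlewood-Paley series. No Whitney covering is used, and all the indices are treated at once.
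\end{abstract}

\section{Introduction}
Fix a radial function $\psi_0\in C^\infty_c(B(0,2))$ on $\R^d$ which equals $1$ on $B(0,1)$. Put $\psi:=\psi_0-\psi_0(2\,\cdot)$ and $\psi_j:=\psi(2^{-j}\cdot)$ for $j\geq1$. The Triebel-Lizorkin space $F^s_{p,q}=F^s_{p,q}(\R^d)$ consists of the tempered distributions $g$ for which
$$\norm{g}_{F^s_{p,q}}:=\norm{\{2^{js}g_j\}_{j\geq0}}_{L^p(\ell^q)}<\infty, \qquad\mbox{where } g_j:=(\psi_j\hat g)^\vee,$$
see \cite{Triebel}. On a domain $\Omega\subset\R^d$ one takes the restriction norm
$$\norm{f}_{F^s_{p,q}(\Omega)}:=\inf\left\{\norm{g}_{F^s_{p,q}} : g|_\Omega=f\right\}.$$
Throughout this note $k\geq0$ is an integer and
\begin{equation}\label{eqIndices}
s=k+\sigma,\qquad 0<\sigma<1,\qquad 1\leq p<\infty,\qquad 1\leq q\leq\infty,\qquad \sigma>\frac dp-\frac dq .
\end{equation}

Descriptions of these spaces by differences go back to Stein \cite{Stein} and Strichartz \cite{Strichartz} for $q=2$. The one that concerns us involves only first-order differences of $\nabla^kf$, the vector of weak derivatives of order $k$. Set
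\begin{equation}\label{eqNormA}
\norm{f}_{A^s_{p,q}(\Omega)}:=\norm{f}_{W^{k,p}(\Omega)}+\left(\int_\Omega\left(\int_\Omega\frac{|\nabla^kf(x)-\nabla^kf(y)|^q}{|x-y|^{\sigma q+d}}\,dy\right)^{\frac pq}dx\right)^{\frac1p},
\end{equation}
and $\norm{f}_{A^s_{p,q}(\Omega)}:=\infty$ if $f\notin W^{k,p}(\Omega)$. The case of the whole space was derived in \cite[Theorem 1.2]{PratsSaksman} and \cite[Corollary 1.1]{Prats} from results in \cite{TriebelIII}. We will prove it directly.

\begin{proposition}\label{propoRd}
Under \eqref{eqIndices} we have $F^s_{p,q}=A^s_{p,q}(\R^d)$, with equivalent norms.
\end{proposition}

Prats and Saksman \cite{PratsSaksman} carried this over to bounded uniform domains for $k=0$ and $1<p,q<\infty$. The general result is due to Prats, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{Prats}}]\label{theoMain}
Let $\Omega\subset\R^d$ be a uniform domain, bounded or not, and assume \eqref{eqIndices}. Then
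$$\norm{f}_{F^s_{p,q}(\Omega)}\approx\norm{f}_{A^s_{p,q}(\Omega)}\qquad\mbox{for every } f\in L^1_{\rm loc}(\Omega).$$
The constants depend only on $d,s,p,q$, the uniformity constant of $\Omega$ and $\min\{1,\diam\Omega\}$.
\end{theorem}

In \cite{Prats} the diameter enters through the size of the largest reflected cubes. It cannot be omitted: if $s>d/p$ and $\Omega$ is a small ball, then $\norm{1}_{A^s_{p,q}(\Omega)}=|\Omega|^{1/p}$, while $\norm{1}_{F^s_{p,q}(\Omega)}\gtrsim1$ because $F^s_{p,q}\subset L^\infty$.

Let $\delta(x):=\dist(x,\partial\Omega)$. For $0<\rho\leq1$, we write $\norm{f}_{A^s_{p,q}(\Omega,\rho)}$ for the smaller norm obtained by restricting the inner integral in \eqref{eqNormA} to $B(x,\rho\delta(x))$. The same proof gives the following.

\begin{corollary}\label{coroBall}
In the setting of Theorem \ref{theoMain}, $\norm{f}_{F^s_{p,q}(\Omega)}\approx\norm{f}_{A^s_{p,q}(\Omega,\rho)}$ for every $0<\rho\leq1$, with constants depending also on $\rho$.
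\end{corollary}

This contains \cite[Corollaries 1.3 and 1.4]{Prats}, where such balls are used for $q\leq p$ and larger regions for $q>p$. That balls suffice also for $q>p$ was noted for $k=0$, on the basis of \cite{Seeger}, in the remark closing the introduction of the arXiv version of \cite{PratsSaksman}.

As in \cite{Prats}, the main point is to extend functions from $\Omega$ to $\R^d$.

\begin{theorem}\label{theoExtension}
Let $\Omega$ be a uniform domain, let $k\geq0$ and $0<\rho\leq1$. There is a linear operator $E$ such that, for all $\sigma,p,q$ as in \eqref{eqIndices} and all $f\in A^s_{p,q}(\Omega,\rho)$,
$$(Ef)|_\Omega=f\qquad\mbox{and}\qquad\norm{Ef}_{A^s_{p,q}(\R^d)}\lesssim\norm{f}_{A^s_{p,q}(\Omega,\rho)}.$$
\end{theorem}

The proof in \cite{Prats}, like the later one for ball averages in \cite[Theorem 4.7]{PratsBiLip}, uses the operator of Jones \cite{Jones}, which reflects Whitney cubes across the boundary. It takes as inputs Jones' Sobolev extension theorem and the case $k=0$. The remaining error is split according to the positions of $x$ and $y$, and is estimated separately for $p<q$, $p=q$ and $p>q$, in the last case by duality over long chains of cubes. Extension theorems in terms of local polynomial approximation are due to Seeger \cite{Seeger} for $(\varepsilon,\delta)$-domains (see also \cite{Miyachi}) and to Shvartsman \cite{Shvartsman} for regular sets and $p>1$, the latter again by a Whitney-type construction.

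We do not reflect anything. At the scale $2^{-j}$ we approximate $f$ by $\sum_Q\varphi_QP_Q$, where $\{\varphi_Q\}$ is a partition of unity on a regular grid and the $P_Q$ are polynomials. On $\Omega$, the difference of two consecutive approximations equals
\begin{equation}\label{eqIdea}
\sum_{Q,R}\varphi_Q\,\varphi_R\,(P_Q-P_R),
\end{equation}
with $Q$ and $R$ running over the two grids. This expression is smooth and small on all of $\R^d$, so we add it up over the scales and call the result $Ef$. The geometry of $\Omega$ is needed only to compare $P_Q$ with $P_R$ along a bounded number of balls. The terms of the series then obey the same pointwise bound as the Littlewood-Paley pieces of a function in $F^s_{p,q}$, and one lemma takes care of both. Beyond elementary real analysis, we quote only the Poincar\'e inequality on a ball and the maximal inequalities of Fefferman-Stein and Peetre.

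The ingredients have earlier sources. With constants in place of polynomials, \eqref{eqIdea} comes from Bonk, Saksman and Soto \cite{BonkSaksmanSoto}, and Saksman and Soto \cite[Section 3]{SaksmanSoto} used it to extend functions of smoothness below one from Ahlfors regular subsets of metric spaces. This is the closest antecedent of our operator that we know. On $\R^d$, atoms are obtained from local polynomial approximations at consecutive scales in \cite{HedbergNetrusov}. The polynomials we use are those of Meyers \cite{Meyers}, and comparing them along chains is an idea of \cite{Jones}. Our handling of small powers of the maximal function, including Lemma \ref{lemSeries}, adapts standard arguments for atoms and differences, see \cite{FrazierJawerth,Triebel}.

Section \ref{secUniform} collects two properties of uniform domains and recalls the Fefferman-Stein inequality. Section \ref{secExtension} constructs $E$ and proves Theorem \ref{theoExtension}. Section \ref{secMain} deduces the other statements above. The appendix, which they do not need, shows that $E$ also extends $W^{k+1,\infty}(\Omega)$, so that it has all the mapping properties in \cite[Theorem 1.5]{Prats}.

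We write $a\lesssim b$ if $a\leq Cb$, where $C$ depends only on $\rho$ and the quantities listed in Theorem \ref{theoMain}, and $a\approx b$ if $a\lesssim b\lesssim a$. The symbol $\fint$ denotes a mean, and $LB$ is the ball concentric with $B$ with $L$ times its radius. When $q=\infty$, norms and means of exponent $q$ are essential suprema.

\section{Uniform domains}\label{secUniform}

\begin{definition}\label{defUniform}
Let $0<\varepsilon\leq1$. A domain $\Omega$ is {\em $\varepsilon$-uniform} if any two points $x,y\in\Omega$ are joined by a curve $\gamma\subset\Omega$ of length at most $|x-y|/\varepsilon$ such that
$$\delta(z)\geq\varepsilon\min\{|z-x|,|z-y|\}\qquad\mbox{for every } z\in\gamma.$$
\end{definition}

\begin{remark}\rm
This is the usual definition, see \cite{Vaisala}. The one in \cite{Prats} asks that any two Whitney cubes $Q,S$ be joined by a chain of touching Whitney cubes $Q_n$ with $\sum_n\ell(Q_n)\lesssim\Dist(Q,S)$ and $\ell(Q_n)\gtrsim\min\{\Dist(Q,Q_n),\Dist(Q_n,S)\}$. Here $\ell$ is the side-length and $\Dist(Q,S)=\ell(Q)+\dist(Q,S)+\ell(S)$. Such a domain satisfies Definition \ref{defUniform}. Indeed, let $x\in\overline Q$ and $y\in\overline S$. If $|x-y|\leq\delta(x)/2$, take the segment. Otherwise $\Dist(Q,S)\lesssim|x-y|$, and we take a polygonal line from $x$ to $y$ whose $n$-th segment lies in $\overline{Q_n}$.
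\end{remark}

\begin{lemma}\label{lemGeometry}
Let $\Omega$ be $\varepsilon$-uniform and let $c:=\varepsilon\min\{1,\frac15\diam\Omega\}$.
\begin{enumerate}
\item For $x\in\Omega$ and $0<t\leq1$ there is $z\in\Omega$ with $|z-x|\leq t$ and $\delta(z)\geq ct$.
\item On the curve of Definition \ref{defUniform} we have $\delta\geq\frac\varepsilon2\min\{\delta(x),\delta(y)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t':=ct/\varepsilon\leq t$. Since $4t'<\diam\Omega$, there is $y\in\Omega$ with $|x-y|\geq2t'$. The curve from $x$ to $y$ contains a point $z$ with $|z-x|=t'$, and then $\delta(z)\geq\varepsilon t'=ct$. For the second claim, if $z\in\gamma$ and, say, $|z-x|\leq|z-y|$, then $\delta(x)\leq\delta(z)+|z-x|\leq2\delta(z)/\varepsilon$.
\end{proof}

By \eqref{eqIndices} we can fix, once and for all, an exponent $r$ with
\begin{equation}\label{eqR}
0<r<\min\{p,q\}\qquad\mbox{and}\qquad\theta:=\frac dr-\frac dq<\sigma .
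\end{equation}
This is our only use of the condition $\sigma>d/p-d/q$. Let $M_rg(x):=\sup_{t>0}\big(\fint_{B(x,t)}|g|^r\big)^{1/r}$. The Fefferman-Stein inequality \cite{FeffermanStein} in $L^{p/r}(\ell^{q/r})$ states that, for any measurable functions $h_j$,
\begin{equation}\label{eqFS}
\norm{\{M_rh_j\}}_{L^p(\ell^q)}\lesssim\norm{\{h_j\}}_{L^p(\ell^q)} .
\end{equation}
(For $q=\infty$ it is the Hardy-Littlewood theorem applied to $\sup_j|h_j|^r$.)

To pass between integrals and sums over scales we use that, for $h\geq0$ and $x\in\R^d$,
\begin{equation}\label{eqScales}
\left(\int_{\R^d}\frac{h(y)^q}{|x-y|^{\sigma q+d}}\,dy\right)^{\frac1q}\approx\norm{\left\{2^{i\sigma}\Big(\fint_{B(x,2^{-i})}h^q\Big)^{\frac1q}\right\}_{i\in\Z}}_{\ell^q}.
\end{equation}
This follows by summing $2^{i(\sigma q+d)}$, or maximizing $2^{i\sigma}$ if $q=\infty$, over the $i$ with $2^{-i}>|x-y|$. In particular, writing
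$$\omega_iu(x):=\left(\fint_{B(x,2^{-i})}|\nabla^ku(x)-\nabla^ku(y)|^q\,dy\right)^{\frac1q},$$
we have
\begin{equation}\label{eqDiscrete}
\norm{u}_{A^s_{p,q}(\R^d)}\approx\norm{u}_{W^{k,p}(\R^d)}+\norm{\{2^{i\sigma}\omega_iu\}_{i\in\Z}}_{L^p(\ell^q)} .
\end{equation}

\section{A telescoping extension}\label{secExtension}

\begin{definition}
Given a ball $B$ and $f\in W^{k,1}(B)$, let $P_Bf$ be the polynomial of degree at most $k$ such that $\int_BD^\beta(f-P_Bf)=0$ for all $|\beta|\leq k$.
\end{definition}
These conditions form an invertible triangular system for the coefficients, so $P_Bf$ is well defined and linear in $f$.

\begin{lemma}
Let $B$ be a ball of radius $t$. For $f\in W^{k,1}(B)$ and any constant vector $v$,
\begin{equation}\label{eqPoincare}
\fint_B|f-P_Bf|\lesssim t^k\fint_B|\nabla^kf-v| .
\end{equation}
For any polynomial $P$ of degree at most $k$, any $m\geq0$ and any $L\geq1$,
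\begin{equation}\label{eqPolynomial}
\sup_{LB}|\nabla^mP|\leq C_{d,k,L}\,t^{-m}\fint_B|P| .
\end{equation}
\end{lemma}
\begin{proof}
Applying the $L^1$ Poincar\'e inequality $k$ times to $f-P_Bf$ gives \eqref{eqPoincare} for $v=\nabla^kP_Bf=\fint_B\nabla^kf$. Any other $v$ costs at most a factor $2$. After rescaling, \eqref{eqPolynomial} compares a seminorm with a norm on a finite-dimensional space.
\end{proof}

Fix a nonnegative $\varphi\in C^\infty_c((-1,1)^d)$ with $\sum_{\nu\in\Z^d}\varphi(\cdot-\nu)\equiv1$. For $j\geq0$, let $\Q_j$ be the family of the cubes $Q=2^{-j}(\nu+(-1,1)^d)$, $\nu\in\Z^d$, with $\dist(Q,\Omega)<2^{-j}$, and put $\varphi_Q(x):=\varphi(2^jx-\nu)$. Every point belongs to at most $2^d$ cubes of $\Q_j$, we have $|\nabla^m\varphi_Q|\lesssim2^{jm}\chi_Q$ for $m\leq k+1$, and
$$\sum_{Q\in\Q_j}\varphi_Q=1\qquad\mbox{on }\Omega_j:=\{x\in\R^d:\dist(x,\Omega)<2^{-j}\}.$$
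By Lemma \ref{lemGeometry}, for each $Q\in\Q_j$ we can choose $z_Q\in\Omega$ with $\dist(z_Q,Q)\leq2^{1-j}$ and $\delta(z_Q)\geq c\,2^{-j}$. Set
$$\tau:=\frac{\rho\,\varepsilon c}{16},\qquad B_Q:=B(z_Q,\tau2^{-j}).$$
Given $f\in W^{k,1}_{\rm loc}(\Omega)$, write $P_Q:=P_{B_Q}f$ and define smooth functions on $\R^d$ by
$$u_0:=\sum_{Q\in\Q_0}\varphi_QP_Q,\qquad u_j:=\sum_{Q\in\Q_j}\sum_{R\in\Q_{j-1}}\varphi_Q\,\varphi_R\,(P_Q-P_R)\quad\mbox{for } j\geq1.$$
The extension operator is
$$Ef:=\sum_{j=0}^\infty u_j .$$
On $\Omega_j$ both partitions of unity add up to $1$, so there $u_j=\sum_Q\varphi_QP_Q-\sum_R\varphi_RP_R$. Hence
\begin{equation}\label{eqTelescope}
u_0+\dots+u_J=\sum_{Q\in\Q_J}\varphi_QP_Q\qquad\mbox{on }\Omega_J\supset\Omega .
\end{equation}

\begin{proof}[Proof of Theorem \ref{theoExtension}]
Let $f\in A^s_{p,q}(\Omega,\rho)$. For $z\in\Omega$ and $j\geq1$ put
$$G_0(z):=\int_{B(z,1)\cap\Omega}\left(|f|+|\nabla^kf|\right),\qquad G_j(z):=2^{jd}\int_{B(z,\min\{2^{-j},\rho\delta(z)\})}|\nabla^kf(z)-\nabla^kf(w)|\,dw,$$
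and let these functions vanish outside $\Omega$. Young's inequality for $j=0$, and H\"older's inequality and \eqref{eqScales} for $j\geq1$, show that
\begin{equation}\label{eqG}
\norm{\{2^{j\sigma}G_j\}_{j\geq0}}_{L^p(\ell^q)}\lesssim\norm{f}_{A^s_{p,q}(\Omega,\rho)} .
\end{equation}
Below, $m$ ranges over $0,\dots,k+1$.

\medskip\noindent{\em Step 1: comparing $P_Q$ with $P_R$.}
Let $j\geq1$, $Q\in\Q_j$, $R\in\Q_{j-1}$ and $y\in Q\cap R$. Then $|z_Q-z_R|\lesssim2^{-j}$, so by Lemma \ref{lemGeometry} these two points are joined by a curve of length $\lesssim2^{-j}$ on which $\delta\geq\frac{\varepsilon c}2\,2^{-j}=\frac{8\tau}{\rho}\,2^{-j}$. Pick points $z_Q=w_0,w_1,\dots,w_N=z_R$ on the curve with $|w_{n+1}-w_n|\leq\tau2^{-j}$ and $1\leq N\lesssim1$. Let $B_0:=B_Q$ and $B_n:=B(w_n,2\tau2^{-j})$ for $n\geq1$, so that $B_N=B_R$. All these balls lie in $\Omega\cap B(y,C2^{-j})$.

The intersection $B_n\cap B_{n+1}$ contains $B(w_n,\tau2^{-j})$. We apply \eqref{eqPolynomial} on this ball to the polynomial $P_{B_n}f-P_{B_{n+1}}f=(f-P_{B_{n+1}}f)-(f-P_{B_n}f)$ and sum over $n$, obtaining
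\begin{equation}\label{eqChain}
|\nabla^m(P_Q-P_R)(y)|\lesssim2^{jm}\sum_{n=0}^N\fint_{B_n}|f-P_{B_n}f| .
\end{equation}
If $z\in B_n$, then $\rho\delta(z)\geq6\tau2^{-j}$, while $\diam B_n\leq4\tau2^{-j}<2^{-j}$. Thus $B_n$ is contained in the ball that defines $G_j(z)$, and \eqref{eqPoincare} with $v=\nabla^kf(z)$ gives
$$\fint_{B_n}|f-P_{B_n}f|\lesssim2^{-jk}G_j(z)\qquad\mbox{for almost every } z\in B_n .$$
Take the $L^r$ mean over $z\in B_n$. For any $x\in\R^d$ we have $B_n\subset B(x,|x-y|+C2^{-j})$, and so
\begin{equation}\label{eqMean}
\Big(\fint_{B_n}G_j^r\Big)^{\frac1r}\lesssim(1+2^j|x-y|)^{\frac dr}M_rG_j(x).
\end{equation}
Altogether,
\begin{equation}\label{eqDifference}
|\nabla^m(P_Q-P_R)(y)|\lesssim2^{j(m-k)}(1+2^j|x-y|)^{\frac dr}M_rG_j(x).
\end{equation}

\medskip\noindent{\em Step 2: the size of $u_j$.}
Let $y\in Q\in\Q_0$. By \eqref{eqPolynomial}, and \eqref{eqPoincare} with $v=0$,
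\begin{equation}\label{eqFirst}
|\nabla^mP_Q(y)|\lesssim\fint_{B_Q}|P_Q|\lesssim\fint_{B_Q}\left(|f|+|\nabla^kf|\right)\lesssim\inf_{B_Q}G_0 .
\end{equation}
As in \eqref{eqMean}, this is $\lesssim(1+|x-y|)^{d/r}M_rG_0(x)$. Together with \eqref{eqDifference}, the Leibniz rule and the bounded overlap of the cubes, it yields
$$|\nabla^mu_j(y)|\lesssim2^{j(m-s)}(1+2^j|x-y|)^{\frac dr}\,2^{j\sigma}M_rG_j(x)\qquad\mbox{for all } j\geq0\mbox{ and } x,y\in\R^d.$$
By Lemma \ref{lemSeries} below, the series $Ef$ converges almost everywhere and, using \eqref{eqFS} and \eqref{eqG},
$$\norm{Ef}_{A^s_{p,q}(\R^d)}\lesssim\norm{\{2^{j\sigma}M_rG_j\}}_{L^p(\ell^q)}\lesssim\norm{f}_{A^s_{p,q}(\Omega,\rho)} .$$

\medskip\noindent{\em Step 3: $Ef=f$ in $\Omega$.}
Let $x\in\Omega$ be a Lebesgue point of $f$ and of $\nabla^kf$, and let $x\in Q\in\Q_J$. By \eqref{eqPolynomial} and \eqref{eqPoincare},
$$|P_Q(x)-f(x)|\lesssim\fint_{B_Q}|P_Q-f(x)|\lesssim\fint_{B_Q}|f-f(x)|+2^{-Jk}\fint_{B_Q}|\nabla^kf-\nabla^kf(x)| .$$
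The ball $B_Q$ has radius $\tau2^{-J}$ and lies in $B(x,C2^{-J})$, so the right-hand side tends to $0$ as $J\to\infty$, uniformly in $Q$. By \eqref{eqTelescope}, $Ef(x)=f(x)$.
\end{proof}

We still have to prove the lemma used in Step 2. It does not involve $\Omega$.

\begin{lemma}\label{lemSeries}
Let $u_j\in C^\infty(\R^d)$, $j\geq0$, and let $b=\{b_j\}\in L^p(\ell^q)$ be a sequence of nonnegative functions such that
\begin{equation}\label{eqMajorant}
|\nabla^mu_j(y)|\leq2^{j(m-s)}(1+2^j|x-y|)^{\frac dr}\,b_j(x)\qquad\mbox{for } x,y\in\R^d\mbox{ and } 0\leq m\leq k+1.
\end{equation}
Then $u=\sum_ju_j$ converges in $W^{k,p}(\R^d)$ and almost everywhere, and $\norm{u}_{A^s_{p,q}(\R^d)}\lesssim\norm{b}_{L^p(\ell^q)}$.
\end{lemma}
\begin{proof}
Taking $y=x$ in \eqref{eqMajorant} gives
\begin{equation}\label{eqDiagonal}
|\nabla^mu_j|\leq2^{j(m-s)}b_j .
\end{equation}
Since $k<s$, for $m\leq k$ the series $\sum_j\nabla^mu_j$ converges absolutely in $L^p$, hence almost everywhere, and $\norm{u}_{W^{k,p}}\lesssim\norm{b}_{L^p(\ell^q)}$.

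Let $i\in\Z$ and $B:=B(x,2^{-i})$. If $j\leq i$, the mean value theorem and \eqref{eqMajorant} give
$$\omega_iu_j(x)\lesssim2^{-i}\sup_B|\nabla^{k+1}u_j|\lesssim2^{-i}\,2^{j(1-\sigma)}b_j(x).$$
If $j>i$, we bound the supremum of $|\nabla^ku_j|$ on $B$ by \eqref{eqMajorant} and its $L^r$ mean by \eqref{eqDiagonal}:
\begin{align*}
\Big(\fint_B|\nabla^ku_j|^q\Big)^{\frac1q}
&\leq\Big(\sup_B|\nabla^ku_j|\Big)^{1-\frac rq}\Big(\fint_B|\nabla^ku_j|^r\Big)^{\frac1q}\\
&\lesssim2^{-j\sigma}\left(2^{(j-i)\frac dr}\,b_j(x)\right)^{1-\frac rq}\big(M_rb_j(x)\big)^{\frac rq}.
\end{align*}
Now $\frac dr(1-\frac rq)=\theta>0$, and $b_j\leq M_rb_j$ almost everywhere. Adding the term $|\nabla^ku_j(x)|\leq2^{-j\sigma}b_j(x)$, we get
$$\omega_iu_j(x)\lesssim2^{-j\sigma}\,2^{(j-i)\theta}M_rb_j(x).$$
Let $\eta:=\min\{1-\sigma,\sigma-\theta\}$, which is positive by \eqref{eqR}. The two cases and Minkowski's inequality show that
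$$2^{i\sigma}\omega_iu\leq\sum_{j\geq0}2^{i\sigma}\omega_iu_j\lesssim\sum_{j\geq0}2^{-\eta|i-j|}M_rb_j\qquad\mbox{almost everywhere.}$$
The lemma follows from \eqref{eqDiscrete}, Young's inequality in $\ell^q(\Z)$ and \eqref{eqFS}.
\end{proof}

\section{Proof of the main result}\label{secMain}
We recall Peetre's inequality (see \cite{Peetre}, \cite[Sections 1.3.1 and 1.4.1]{Triebel} or \cite[Lemma 2.2.3]{Grafakos}): if $h\in L^p(\R^d)$ and $\hat h$ is supported in $B(0,2^{j+1})$, then $h$ is smooth and, for every $m\geq0$ and $r>0$,
\begin{equation}\label{eqPeetre}
|\nabla^mh(y)|\leq C_{d,m,r}\,2^{jm}(1+2^j|x-y|)^{\frac dr}M_rh(x)\qquad\mbox{for all } x,y\in\R^d .
\end{equation}

\begin{proof}[Proof of Proposition \ref{propoRd}]
Let $g\in F^s_{p,q}$. Then $g=\sum_jg_j$ as distributions, and \eqref{eqPeetre} says that the $g_j$ satisfy \eqref{eqMajorant} with $b_j=C2^{js}M_rg_j$. By Lemma \ref{lemSeries} and \eqref{eqFS}, $\norm{g}_{A^s_{p,q}(\R^d)}\lesssim\norm{g}_{F^s_{p,q}}$.

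Conversely, let $g\in A^s_{p,q}(\R^d)$. Since $\psi$ vanishes near the origin, $\psi^\vee=\sum_{|\alpha|=k}D^\alpha\kappa_\alpha$ for some Schwartz functions $\kappa_\alpha$ of integral zero: take $\hat\kappa_\alpha(\xi)$ to be a suitable constant times $\psi(\xi)\,\xi^\alpha/\sum_{|\beta|=k}\xi^{2\beta}$. Thus, for $j\geq1$,
$$g_j(x)=2^{-jk}\sum_{|\alpha|=k}\int2^{jd}\kappa_\alpha(2^j(x-y))\left(D^\alpha g(y)-D^\alpha g(x)\right)dy .$$
We have $2^{jd}|\kappa_\alpha(2^jz)|\lesssim2^{jd}(1+2^j|z|)^{-d-1}\lesssim\sum_{i\leq j}2^{i-j}\,2^{id}\chi_{B(0,2^{-i})}(z)$, so H\"older's inequality gives
$$2^{js}|g_j(x)|\lesssim\sum_{i\leq j}2^{-(1-\sigma)(j-i)}\,2^{i\sigma}\omega_ig(x).$$
Also $\norm{g_0}_{L^p}\lesssim\norm{g}_{L^p}$. By Young's inequality in $\ell^q(\Z)$ and \eqref{eqDiscrete}, $\norm{g}_{F^s_{p,q}}\lesssim\norm{g}_{A^s_{p,q}(\R^d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain} and Corollary \ref{coroBall}]
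If $\norm{f}_{A^s_{p,q}(\Omega,\rho)}$ is finite, then Theorem \ref{theoExtension} and Proposition \ref{propoRd} give
$$\norm{f}_{F^s_{p,q}(\Omega)}\leq\norm{Ef}_{F^s_{p,q}}\lesssim\norm{Ef}_{A^s_{p,q}(\R^d)}\lesssim\norm{f}_{A^s_{p,q}(\Omega,\rho)} .$$
If $g\in F^s_{p,q}$ and $g|_\Omega=f$, then Proposition \ref{propoRd} gives
$$\norm{f}_{A^s_{p,q}(\Omega,\rho)}\leq\norm{f}_{A^s_{p,q}(\Omega)}\leq\norm{g}_{A^s_{p,q}(\R^d)}\lesssim\norm{g}_{F^s_{p,q}} .$$
Taking the infimum over $g$, we see that the three norms of $f$ are comparable. For Theorem \ref{theoMain}, choose $\rho=1$.
\end{proof}

\appendix
\section{The Lipschitz endpoint}

\begin{proposition}
The operator $E$ is a bounded extension operator from $W^{k+1,\infty}(\Omega)$ to $W^{k+1,\infty}(\R^d)$.
\end{proposition}
\begin{proof}
Let $\norm{f}_{W^{k+1,\infty}(\Omega)}\leq1$. By \eqref{eqPoincare} and the Poincar\'e inequality, $\fint_B|f-P_Bf|\lesssim t^{k+1}$ for every ball $B\subset\Omega$ of radius $t$. Hence \eqref{eqChain} gives
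\begin{equation}\label{eqLipschitz}
|\nabla^m(P_Q-P_R)|\lesssim2^{j(m-k-1)}\qquad\mbox{on } Q\cap R,\mbox{ for } Q\in\Q_j,\ R\in\Q_{j-1}.
\end{equation}
With \eqref{eqFirst}, this shows that $|\nabla^mu_j|\lesssim2^{j(m-k-1)}$ for $j\geq0$ and $m\leq k+1$. So the partial sums $S_J:=u_0+\dots+u_J$ converge in $W^{k,\infty}(\R^d)$, and $Ef=f$ in $\Omega$ by Step 3 above. It is enough to check that $|\nabla^{k+1}S_J(x)|\lesssim1$ for all $J$ and $x$.

Let $n$ be the largest integer in $[1,J]$ with $x\in\Omega_n$, and $n:=0$ if there is none. If $n<J$, then $\dist(x,\Omega)\geq2^{-n-1}$. Since $u_j$ is supported within distance $C2^{-j}$ of $\Omega$, only boundedly many of $u_{n+1},\dots,u_J$ have $x$ in their support, and each contributes $\lesssim1$. If $n=0$ we are done. Otherwise choose $R\in\Q_{n-1}$ containing $x$. By \eqref{eqTelescope},
$$S_n=P_R+\sum_{Q\in\Q_n}\varphi_Q(P_Q-P_R)\qquad\mbox{near } x.$$
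As $\nabla^{k+1}P_R=0$, the Leibniz rule and \eqref{eqLipschitz} give $|\nabla^{k+1}S_n(x)|\lesssim1$.
\end{proof}

\end{document}
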